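\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}\newtheorem{lem}{Lemma}\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}\newcommand{\HH}{\mathbb H}\newcommand{\Sol}{\mathcal S}
\newcommand{\M}{\mathcal M}\newcommand{\GG}{\mathcal G}\newcommand{\A}{\mathcal A}
\newcommand{\FF}{\mathcal F}\newcommand{\Ha}{\mathcal H}\newcommand{\n}{\mathbf n}
\newcommand{\s}{\sigma}\newcommand{\e}{\varepsilon}\newcommand{\ii}{\infty}
\newcommand{\step}[2]{\par\medskip\noindent{\bf #1)}\ {\it #2}\par\smallskip}

\begin{document}
\title{\bf Relativistic Diffusions\\ and the Failure of the Light Ray Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Franchi and Le Jan conjectured that the bounded harmonic functions of the relativistic diffusion are described by classes of light rays. We disprove this on a static, complete, globally hyperbolic manifold which has the same light rays as Minkowski space. We also find nonzero bounded harmonic functions with zero boundary values on light rays, in a cosmological model with the dominant energy condition and in vacuum. Finally, every globally hyperbolic conformal class contains a complete metric whose Poisson boundary is a space of timelike observers.
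\end{abstract}

\centerline{\small CONTENTS}\smallskip
\noindent 1) Introduction\\
2) Statement of the results\\
\hspace*{1em} 2.1) The relativistic diffusion and the conjecture\\
\hspace*{1em} 2.2) A static space with a solenoid at infinity\\
\hspace*{1em} 2.3) A Robertson--Walker universe\\
\hspace*{1em} 2.4) A vacuum plane wave\\
\hspace*{1em} 2.5) General globally hyperbolic manifolds\\
3) Proofs\\
4) Appendix: Geodesics and transfer matrices\\
5) References.

\bigskip
{\it\small Contemplator enim, cum solis lumina cumque inserti fundunt radii per opaca domorum.\par\hfill Lucretius}

\section{Introduction}

The Lorentzian counterpart of Brownian motion is a timelike path driven by random infinitesimal boosts. Dudley [D] found it in Minkowski space, and Franchi and Le Jan [F-LJ] constructed it on any Lorentz manifold. In Schwarzschild geometry they saw that its paths end up imitating light, whether they escape or stay near the hole. They were led to propose that, on a general Lorentz manifold, the bounded harmonic functions should be described by classes of light rays.

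This proposal has guided the later work on the Poisson boundary of the diffusion. Bailleul [B] proved it for Minkowski space (see also [B-R]). Franchi [F] proved convergence to a class of light rays in G\"odel's universe. Angst [A1], [A2] studied Robertson--Walker spaces. Angst and Tardif [A-T2] state the proposal as the conjecture of Franchi and Le Jan, and confirm it for the spaces of constant curvature and for a large family of expanding universes. In their examples the Poisson boundary can be larger than the causal boundary, but it always consists of classes of light rays.

We show that the conjecture is false. It does not say which equivalence relation is to be used, so a counterexample has to exclude all of them at once. Theorem 1 does this, assuming only that the description is compatible with isometries. The manifold is conformal to Minkowski space, and the diffusion has a limit in the dyadic solenoid. The law of this limit charges no orbit of the symmetry group, whereas the relevant light rays form just two orbits.

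The reason is simple. Light ignores a conformal factor, while a massive particle feels it as a variable mass. A thin high ridge is then a mirror for the diffusion and is transparent to light. The solenoid records the reflections.

These mirrors do not satisfy the usual energy conditions, and one may hope that the Einstein equations restore the link with light rays. Theorems 2 and 3 show that they do not, in the sense of boundary values. Theorem 2 concerns a flat universe in which radiation and inflation alternate. The diffusion converges there to timelike infinity, which no light ray reaches, and we determine its Poisson boundary. Theorem 3 concerns a Ricci-flat plane wave. Theorem 4, which needs no symmetry, shows that the mechanism of Theorem 2 operates in every globally hyperbolic conformal class.

Two earlier phenomena are related to ours. Time-dependent random walks on $\R$ can have non-transitive boundaries (Connes and Woods [C-W]), and our solenoid is of this kind. On Cartan--Hadamard manifolds of unbounded curvature, the sphere at infinity can fail to carry the bounded harmonic functions ([An], [A-T-U]).

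In Theorems 1 and 3 we exhibit invariant variables without determining the whole boundary. We have no counterexample which is both Ricci-flat and globally hyperbolic.

\section{Statement of the results}

\subsection{The relativistic diffusion and the conjecture}

Let $(\M,g)$ be a smooth time-oriented Lorentz manifold of signature $(+,-,-,-)$, and let $T^1\M$ be its bundle of future unit vectors. Fix $\s>0$. The relativistic diffusion $X_s=(\xi_s,\dot\xi_s)$ is the diffusion on $T^1\M$ with generator
$$\GG=\mathcal L_0+\tfrac{\s^2}2\,\Delta_v ,$$
where $\mathcal L_0$ generates the geodesic flow and $\Delta_v$ is the hyperbolic Laplacian of the fibres. We call $g$ {\it complete} if its timelike and null geodesics are complete and the diffusion has almost surely infinite lifetime from every starting point. {\it Future complete} is defined likewise.

Let $\Ha$ be the space of bounded solutions of $\GG h=0$. When the lifetime is infinite, $Z\mapsto\E_\cdot[Z]$ identifies the bounded shift-invariant random variables with $\Ha$, and its inverse is $h\mapsto\lim h(X_s)$. A {\it light ray} is an inextendible null geodesic, up to parametrization.

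The conjecture was stated in words. We consider two precise readings of it. Let $G$ be the group of isometries preserving the time orientation.

\medskip\noindent{\bf (A) Description by classes.} {\it There are a standard Borel $G$-space $B$, an equivariant map from an invariant set of light rays onto $B$, and a shift-invariant random variable $b_\ii\in B$, such that:

-- applying $\gamma\in G$ to the path changes $b_\ii$ into $\gamma b_\ii$, almost surely;

-- every $h\in\Ha$ equals $\E_\cdot[F(b_\ii)]$ for some bounded Borel $F$.}

\medskip\noindent{\bf (B) Determination by boundary values.} {\it Let $h\in\Ha$. If, for almost every point $\xi$ and almost every null direction at $\xi$, $h(\xi,\dot\xi)$ tends to $0$ as $\dot\xi$ tends to that direction, then $h=0$.}

\medskip
In (A) the classes are the fibres of the map onto $B$. They may be chosen freely, they may depend on $\s$, and the path need not approach the rays of its class. Only covariance is required, as in the consistency check of [F]. Without it the statement would be empty, since all uncountable standard Borel spaces are isomorphic.

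\begin{rem}{\rm Both statements hold in Minkowski space. There (A) is the theorem of [B], with $B=\R\times\mathbb S^2$ (retarded time and direction). For a fixed initial position in space and a fixed initial speed, $h$ is a function of the initial time and direction. It is the image of $F$ under a Markov operator which commutes with $\R\times SO_3$ and tends to the identity as the speed tends to $1$. This gives (B).}\end{rem}

\subsection{A static space with a solenoid at infinity}

Let $\M=\R^{1,2}\times\R$, with coordinates $(Y,z)$. Denote by $\langle\cdot,\cdot\rangle$ the Minkowski product of $\R^{1,2}$ and by $\HH^2$ its future unit hyperboloid. Fix $\psi\in C_c^\ii(]-1,1[)$ with $0\le\psi\le1=\psi(0)$, and set
$$\ell_n=2^{100^n},\qquad \delta_n=\ell_n^{-100},\qquad
\Omega(z)=1+\sum_{n\ge1}(\ell_n-1)\,\psi\Big(\frac{|z|-\ell_n}{\delta_n}\Big),$$
$$g=\Omega(z)^2\,\big(\langle dY,dY\rangle-dz^2\big).$$
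Thus $\Omega=1$ outside the {\it walls} $W_n=\{z:\big||z|-\ell_n\big|\le\delta_n\}$. On $W_n$ we have $\Omega\le\ell_n=\Omega(\pm\ell_n)$. The metric is static and globally hyperbolic, and its light rays are the null straight lines.

Let $T_n$ be the hitting time of $W_n$, and let $\n_s\in\HH^2$ be the direction of $\dot Y_s$. Let $\Sol=\varprojlim\R/2^k\Z$ be the dyadic solenoid. It is a compact group which contains $\R$ as a dense subgroup.

\begin{theo} For every $\s>0$ the metric $g$ is complete, and the following holds.

1) From any starting point, almost surely, $\n_s$ converges to some $\n_\ii\in\HH^2$, $T_n$ is finite for all large $n$, and $\langle\n_\ii,Y_{T_n}\rangle$ converges in $\Sol$ to some $\omega$.

2) From any starting point, $\P(\omega\in\omega_0+\R)=0$ for every $\omega_0\in\Sol$.

3) Statement (A) is false for $(\M,g)$.
\end{theo}

\subsection{A Robertson--Walker universe}

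\begin{theo} There is a future complete metric $g=dt^2-\alpha(t)^2|dx|^2$ on $]0,\ii[\times\R^3$, with $\int^\ii dt/\alpha=\ii$, which has the following properties.

1) It solves the Einstein equations for a perfect fluid whose density $\varrho$ tends to $0$ and whose pressure lies in $[-\varrho,\varrho/3]$. In particular the dominant energy condition holds.

2) From any starting point, $x_s$ converges almost surely to some $x_\ii\in\R^3$. The map $F\mapsto\E_\cdot[F(x_\ii)]$ is an isomorphism from $L^\ii(\R^3)$ onto $\Ha$.

3) If $F$ has compact support, then $\E_{(\xi,\dot\xi)}[F(x_\ii)]\to0$ as $\dot\xi$ tends to any null direction at any point $\xi$. Hence (B) is false.
\end{theo}

This space is conformal to half of Minkowski space, so it is globally hyperbolic. Its light rays go to null infinity, while the diffusion goes to timelike infinity. In [A-T2] the flat universes with $\int^\ii dt/\alpha=\ii$ are treated under the assumption that $t\alpha'/\alpha$ has a limit in $]0,1]$, which fails here.

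\subsection{A vacuum plane wave}

For any smooth function $A$, the following metric on $\R^4$ is Ricci-flat:
\begin{equation}\label{pw} g=2\,du\,dv-A(u)(x_1^2-x_2^2)\,du^2-dx_1^2-dx_2^2 .\end{equation}

\begin{theo} There is a smooth bounded $A$ for which (\ref{pw}) is complete and carries a nonzero $h\in\Ha$ with the following property. At every point $\xi$, $h(\xi,\dot\xi)\to0$ as $\dot\xi$ tends to any null direction other than that of $\partial_v$. Hence (B) is false in vacuum.
\end{theo}

The wave is flat outside a sequence of slabs, from which the light rays emerge undisturbed. The slabs amplify the noise, and the diffusion accumulates an infinite delay with respect to light. This delay converges after subtraction of a deterministic divergent series.

\subsection{General globally hyperbolic manifolds}

Let $(\M,g_0)$ be globally hyperbolic. Let $\tau:\M\to\R$ be smooth and onto, increasing towards the future, with timelike gradient and with Cauchy level sets. Such functions exist by [B-S]. The integral curves of $\nabla\tau$ form a three-dimensional manifold $\Sigma$ of {\it observers}. Let $x:\M\to\Sigma$ be the projection.

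\begin{theo} There is a complete metric $g$ conformal to $g_0$ such that, from any starting point, $x(\xi_s)$ converges almost surely to some $x_\ii\in\Sigma$. Moreover there is a probability $\nu$ on $\Sigma$, without atoms and of full support, such that $F\mapsto\E_\cdot[F(x_\ii)]$ is an isomorphism from $L^\ii(\Sigma,\nu)$ onto $\Ha$.
\end{theo}

For example, take the exterior Schwarzschild space and $\tau=t$. The light rays remain those of [F-LJ], but the spatial position of the diffusion now converges to a point outside the hole.

\section{Proofs}

\subsection{Preliminaries}

Notation is local to each of Sections 3.2 to 3.5, and $C$ denotes a constant which may change from line to line. We use four known facts.

\smallskip
(F1) The generator satisfies H\"ormander's parabolic condition. Hence $X_s$ has a density for $s>0$, and a bounded Borel function $h$ such that $h(X_s)$ is a local martingale from every starting point is smooth.

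(F2) A smooth positive measure $\mu$ which is annihilated by the formal adjoint of the generator of a diffusion satisfies $\mu P_s\le\mu$, where $P_s$ is the semigroup.

(F3) (Lamperti's relation, [R-Y], Chapter XI.) Let $w$ be a real Brownian motion and $c>0$. Set $\lambda_s=\int_0^sc\,e^{\s w_r+\s^2r}dr$. Then $c\,e^{\s w_s+\s^2s}=\frac{\s^2}4|\beta(\lambda_s)|^2$, where $\beta$ is a Brownian motion in $\R^6$, on an enlarged probability space.

(F4) ([G-I-M-V], after reversing time.) Let $u$ be a bounded smooth solution of
$$\partial_tu+w\cdot\partial_yu+\partial_w\cdot(a\,\partial_wu)+b\cdot\partial_wu=0$$
on $Q_r=\{0\le t<r^2,\ |y|<r^3,\ |w|<r\}$, with $\Lambda^{-1}\le a\le\Lambda$ and $|b|\le\Lambda$. Then $\|u\|_{C^\kappa(Q_{r/2})}\le C\|u\|_\ii$, where $\kappa>0$ and $C$ depend only on $\Lambda$, $r$ and the dimension.

\smallskip
For a metric $\alpha(\tau)^2(d\tau^2-k_\tau)$ on $\R\times\Sigma$, write a unit vector as $\alpha^{-1}(E\,\partial_\tau+p^\sharp)$. Here $p\in T^*\Sigma$ and $E=(1+|p|_{k_\tau}^2)^{1/2}$. Then $ds=\alpha\,d\tau/E$. The geodesics have momentum $\alpha p$ and Hamiltonian $\alpha E$. So, in the time $\tau$, the diffusion has generator
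\begin{equation}\label{gen}
\A=\partial_\tau+\partial_pE\cdot\partial_x-\partial_xE\cdot\partial_p-\frac{\partial_\tau\alpha}\alpha\,p\cdot\partial_p+\frac{\s^2\alpha}{2E}\,\Delta_v .
\end{equation}
We also have
\begin{equation}\label{lap}
\Delta_vE=3E,\qquad\Delta_vE^{-1}=-E^{-1}-2E^{-3},\qquad\Delta_v|p|^2=8E^2-2 .
\end{equation}
Geodesic completeness is checked in Section 4.1 for all four theorems.

\subsection{Proof of Theorem 1}

\step{1}{The reduced diffusion.}
Write $\dot Y=\Omega^{-1}\cosh\chi\;\n$ and $\dot z=\Omega^{-1}\sinh\chi$. The metric of a fibre is $d\chi^2+\cosh^2\!\chi\,g_{\HH^2}$. Along geodesics $\Omega^2\dot Y$ is constant, hence so are $\n$ and $m:=\Omega\cosh\chi$. Therefore
$$\GG=\frac{\cosh\chi}\Omega\,\n\cdot\partial_Y+\frac{\sinh\chi}\Omega\,\partial_z-\frac{\Omega'\cosh\chi}{\Omega^2}\,\partial_\chi
+\frac{\s^2}2\Big(\partial_\chi^2+2\tanh\chi\,\partial_\chi+\frac{\Delta_{\HH^2}}{\cosh^2\chi}\Big).$$
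The pair $(z,\chi)$ is a diffusion, to which (F2) applies with $\mu=\Omega^4\cosh^2\!\chi\,dz\,d\chi$. The process $\n$ is an independent Brownian motion of $\HH^2$, run with the clock $K_s=\s^2\int_0^s\cosh^{-2}\chi$. For some real Brownian motion $w$,
\begin{equation}\label{logm}
d\log m=\s\,|\tanh\chi|\,dw+\s^2\big(1-\tfrac12\cosh^{-2}\chi\big)\,ds .
\end{equation}
Let $t_s=\int_0^sm\,\Omega^{-2}$ be the length of the curve $Y$. Then $dY=\n\,dt$, $dz=\tanh\chi\,dt$ and $dt\le m\,ds$.

The coefficients in (\ref{logm}) are bounded. So $m$ cannot explode, and neither can $\chi$, $z$, $\n$ or $Y$. Moreover $e^{\s^2s/2+o(s)}\le m_s\le e^{\s^2s+o(s)}$. Define $s_n$ by $e^{\s^2s_n}=\ell_n^{10}$. Almost surely, for large $n$,
\begin{equation}\label{apriori}
m_s+\int_0^sm+|z_s|\le\ell_n^{11}\qquad\hbox{for all } s\le s_n .
\end{equation}

\step{2}{The time spent in the walls.}
We claim that almost surely
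\begin{equation}\label{wall}
\sum_n\ell_n^{20}\int_0^{s_n}1_{W_n}(z_s)\,ds<\ii .
\end{equation}
We have $\mu(z\in W_n,\ m\le\ell_n^{11})\le C\delta_n\ell_n^{26}$, and $\sum\ell_n^{46}\delta_ns_n<\ii$. By (F2) and (\ref{apriori}), this proves (\ref{wall}) when the initial law of $(z,\chi)$ is at most $C\mu$, hence for $\mu$-almost every starting point. For an arbitrary starting point, apply this after time $1$, using (F1). Only finitely many walls are visited before time $1$.

Let $I$ be the set of times $s$ such that $z_s\in W_n$ and $s\le s_n$ for some $n$. Then
$$\int_Ie^{2\s^2s}ds<\ii,\qquad\hbox{and}\qquad\cosh\chi_s\ge m_s\,e^{-\s^2s/10}\quad\hbox{for } s\notin I .$$
It follows that $|\chi_s|\to\ii$ as $s\to\ii$ outside $I$, and that $K_\ii<\ii$. So $\n_s$ converges. Since $(1-|\tanh\chi|)^2\le\cosh^{-2}\chi$, equation (\ref{logm}) now gives, as in Lemma 2 of [F-LJ],
\begin{equation}\label{eta}
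m_s=\exp(\s w_s+\s^2s+\eta_s),\qquad\eta_s\to\eta_\ii\in\R .
\end{equation}
Using (\ref{eta}) and the two properties of $I$ again, we get $\int_0^\ii t_s\,dK_s<\ii$.

The function $\langle\n_\ii,Y_s\rangle-t_s$ has differential $(\langle\n_\ii,\n_s\rangle-1)\,dt_s\ge0$. Given $(z,\chi)$, the mean of its total increase is
$$\int_0^\ii(e^{K_\ii-K_s}-1)\,dt_s\le e^{K_\ii}\int_0^\ii t_s\,dK_s<\ii .$$
So $\langle\n_\ii,Y_s\rangle-t_s$ converges in $\R$. It is therefore enough to prove assertions 1) and 2) with $t_{T_n}$ in place of $\langle\n_\ii,Y_{T_n}\rangle$.

\step{3}{Convergence in the solenoid.}
From now on $s$ and $n$ are large. By (\ref{apriori}), $T_n>s_{n-1}$. The interval $]s_{n-1},T_n[$ does not meet $I$. On it, $z$ is therefore monotone and $m\,ds=(1+o(1))\,\Omega^2|dz|$. Since $\int(\Omega^2-1)\,dz<\ii$ and $\ell_{n-1}^{11}=o(\ell_n)$, we obtain
\begin{equation}\label{Tn}
T_n<\ii,\qquad\int_0^{T_n}m\,ds\sim\ell_n,\qquad T_n\sim s_n/10 .
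\end{equation}

Let $\varsigma_s=\pm1$ be the sign of $\chi$ at the last time $s'\le s$ at which $|\chi|\ge1$. Call {\it turn} a time at which $\varsigma$ changes. The turns are locally finite, and late turns belong to $I$. So there is no turn in $]s_{n-1},T_n[$, and all the turns of $[T_n,T_{n+1}[$ take place in $W_n$, no later than $s_n$.

Set $\phi_s=t_s-\varsigma_sz_s$. Since $\varsigma\chi\ge-1$, we have between turns
$$0\le d\phi=(1-\varsigma\tanh\chi)\,dt\le C\cosh^{-2}\chi\;dt=C\,ds/m .$$
So the continuous part of $\phi$ has finite total variation. At the turns, $\phi$ jumps by $\pm2z$, with alternating signs.

Group the turns of $[T_n,T_{n+1}[$ into maximal runs of consecutive turns lying in the same component of $W_n$. During a run the particle stays in that component, because leaving it and coming back requires a turn elsewhere. Pair the successive jumps of a run, and use $|dz|\le dt$. Their sum differs from $0$ or $\pm2\ell_n$ by at most $2\delta_n$ plus twice the increase of $t$ during the run.

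By (\ref{apriori}) there are at most $1+\ell_n^{11}$ runs, and the total increase of $t$ during them is at most $\ell_n^{11}\int_0^{s_n}1_{W_n}(z_s)\,ds$. Set $\Phi_n=\phi_{T_n}=t_{T_n}-\ell_n+\delta_n$. By (\ref{wall}),
\begin{equation}\label{phase}
\Phi_{n+1}-\Phi_n\in2\ell_n\Z+\e_n,\qquad\sum|\e_n|<\ii .
\end{equation}
The $\ell_n$ are increasing powers of $2$. Hence $\Phi_n$ and $t_{T_n}$ converge in $\Sol$, to the same limit $\omega'$. This proves 1).

We also have $\Phi_n=\phi_{s_{n-1}}+o(1)$. With (\ref{apriori}) and (\ref{phase}), this gives
\begin{equation}\label{digits}
\Phi_n=o(\ell_n),\qquad\omega'\equiv\Phi_n+o(1)\pmod{2\ell_n}.
\end{equation}

\step{4}{The reflections stay random.}
Let $T_n'$ be the first exit time from $W_n$ after $T_n$. By (\ref{apriori}), (\ref{wall}) and (\ref{Tn}), $T_n'<s_n$, and $\int_0^sm\sim\ell_n$ uniformly on $[T_n,T_n']$. Apply (F3) with $c=1$, and set $\Upsilon(\lambda)=\s^2|\beta(\lambda)|^2/4\lambda$. By (\ref{eta}), uniformly on $[T_n,T_n']$,
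$$\lambda_s\sim e^{-\eta_\ii}\ell_n,\qquad m_s\sim\ell_n\Upsilon(\lambda_s).$$
Let $A_{n,k}^+$ be the event that $\Upsilon>4$ on $[\ell_n/k,k\ell_n]$, and let $A_{n,k}^-$ be the event that $\Upsilon<1/4$ on this interval. Take an integer $k>e^{|\eta_\ii|}$, and $n$ large.

On $A_{n,k}^+$ we have $\cosh\chi=m/\Omega>3$ throughout $[T_n,T_n']$. The particle crosses the wall and has no turn before $T_{n+1}$. So $\Phi_{n+1}-\Phi_n=o(1)$.

On $A_{n,k}^-$ we have $\Omega\le m<\ell_n$ throughout $[T_n,T_n']$. The particle does not reach the crest, so it leaves the wall inwards. It then moves monotonically past $z=0$, as in step 3. Hence $t_{T_{n+1}}-t_{T_n}\ge\ell_n+\ell_{n+1}-1$, and $\Phi_{n+1}-\Phi_n\ge\ell_n$.

Fix $k$ and $\lambda_0$. By Brownian scaling, the conditional probability of $A_{n,k}^\pm$ given $(\beta(\lambda))_{\lambda\le\lambda_0}$ has a lower limit at least $c_k>0$, where $c_k$ is deterministic and does not depend on $\lambda_0$. By L\'evy's zero-one law, for every deterministic sequence of signs $e_n$, almost surely, for every $k$, infinitely many of the events $A_{n,k}^{e_n}$ occur.

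Given real numbers $d_n$, choose $e_n=+$ if $d_n\ge1$ and $e_n=-$ otherwise. We obtain
\begin{equation}\label{random}
\P\big(\Phi_{n+1}-\Phi_n-d_n\to0\big)=0 .
\end{equation}
Now fix $\omega_0\in\Sol$, and let $a_n\in[-\ell_n,\ell_n[$ represent it modulo $2\ell_n$. If $\omega'=\omega_0+r$ with $r\in\R$, then (\ref{digits}) forces $\Phi_n-a_n\to r$. By (\ref{random}) with $d_n=a_{n+1}-a_n$, this has probability $0$. This proves 2).

\step{5}{No description by classes of light rays.}
The group $G_0=SO_0(1,2)\ltimes\R^{1,2}$ acts by isometries. The variable $(\n_\ii,\omega)$ is shift-invariant. It is covariant for the action
$$(\Lambda,a)\cdot(\n,\omega)=\big(\Lambda\n,\ \omega+\langle\Lambda\n,a\rangle\big),$$
whose orbits are the sets $\HH^2\times(\omega_0+\R)$. By 2), its law charges no orbit.

Suppose that (A) holds. Start the diffusion from a positive density, so that its law is quasi-invariant under $G_0$, and let $\nu$ be the law of $b_\ii$. Every bounded invariant variable is almost surely a function of $b_\ii$. So $(\n_\ii,\omega)=\Theta(b_\ii)$ for some Borel map $\Theta$. By covariance, $\Theta\circ\gamma=\gamma\circ\Theta$ holds $\nu$-almost everywhere, for each $\gamma\in G_0$.

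By Fubini's theorem, the set $B'$ of those $b$ such that $\Theta(\gamma b)=\gamma\Theta(b)$ for Haar-almost every $\gamma$ has full $\nu$-measure. If $b$ and $\gamma_0b$ both lie in $B'$, computing $\Theta(\gamma\gamma_0b)$ in two ways gives
\begin{equation}\label{equiv}
\Theta(\gamma_0b)=\gamma_0\Theta(b).
\end{equation}

A light ray with $\dot z=0$ is preserved by a nontrivial boost $\gamma_0\in G_0$ centred at one of its points. Its class is then fixed by $\gamma_0$. A boost fixes no point of $\HH^2$, so by (\ref{equiv}) this class is not in $B'$.

Any other light ray crosses $\{z=0\}$ at some point $Y$, with some direction $(\n,\pm1)$. These rays form two $G_0$-orbits. So $B'$ lies in at most two orbits, and by (\ref{equiv}) the same is true of $\Theta(B')$. This contradicts 2). $\;\diamond$

\subsection{Proof of Theorem 2}

\step{1}{The scale factor.}
Set $N=\log\alpha$, $H=dN/dt$ and $\lambda=1/(\alpha H)$. We prescribe a smooth function $\e(N)\in[0,2]$, and define the metric by $d\log H=-\e\,dN$. The conformal time $\tau$ then satisfies
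$$d\tau=dt/\alpha=\lambda\,dN,\qquad d\log\lambda=(\e-1)\,dN .$$
Up to a common factor, the density is $3H^2$ and the pressure is $(2\e-3)H^2$.

The history is made of cycles $[t_{n-1},t_n]$. The $n$-th cycle has four parts:

-- a transition of $N$-length $1$, in which $\e$ rises from $0$ to $2$;

-- a radiation era, $\e=2$, which lasts until $\lambda=1/n$;

-- a transition of $N$-length $1$, in which $\e$ falls to $0$;

-- a de Sitter era $[t_n',t_n]$, with $\e=0$, of $N$-length $L_n\ge4$ to be chosen.

\noindent The first cycle begins with its radiation era, at $t_0=0$, $N=-\ii$. Since $L_{n-1}\ge4$, the $n$-th radiation era starts with $\lambda\le1/2n$. So the conformal duration of the $n$-th cycle lies between $1/2n$ and $C/n$, and $\tau\to\ii$. The function $H$ is nonincreasing, so $t\to\ii$. It tends to $0$, because it equals $ne^{-N}$ at the end of the $n$-th radiation era. This proves 1).

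We use the time $t$, in which the generator is $\A'=\A/\alpha$. The momentum $p$ is a diffusion on its own, invariant under $O_3$. By (\ref{gen}) and (\ref{lap}),
\begin{equation}\label{AE}
\A'E=\tfrac32\s^2-H(E-E^{-1}),\qquad\A'\big((\alpha E)^{-1}\big)\le0 .
\end{equation}
In particular $\GG E\le\frac32\s^2E$, so the lifetime is infinite.

In the $n$-th de Sitter era $H$ is a positive constant. There $p$ is a homogeneous elliptic diffusion on $\R^3$, with Lyapunov function $E$. Such a diffusion converges in total variation to its unique invariant law $\pi_n$, uniformly on compact sets of starting points ([M-T], Theorem 6.1). By uniqueness, $\pi_n$ is $O_3$-invariant. We choose $L_n$ so large that
\begin{equation}\label{mix}
E(t_n')\le2^n(1+t_n')\quad\Longrightarrow\quad\big\|\hbox{Law}\big(p(t_n)\,|\,\FF_{t_n'}\big)-\pi_n\big\|\le2^{-n}.
\end{equation}

\step{2}{Convergence of the position.}
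Start from $(t_*,x_*,p_*)$ with $E_*\le M(1+t_*)$, and consider the indices $n$ with $t_n'\ge t_*$. By (\ref{AE}), $\E[E(t)]\le E_*+\frac32\s^2t$. So the hypothesis of (\ref{mix}) fails with probability at most $C_M2^{-n}$.

The displacement during a cycle is bounded by its conformal duration. Thus $D_n=x(t_{n+1})-x(t_n)$ satisfies $|D_n|\le C/n$. Its conditional mean given $\FF_{t_n}$ is an odd function of $p(t_n)$. By (\ref{mix}),
$$\E\,\big|\E[D_n|\FF_{t_n'}]\big|\le C_M2^{-n}.$$
The variables $D_n-\E[D_n|\FF_{t_n'}]$ are martingale differences along the even indices, and also along the odd ones. Their variances are summable. Hence $x(t)$ converges almost surely, and
\begin{equation}\label{disp}
\E|x_\ii-x_*|\le C_M ,
\end{equation}
where $C_M$ does not depend on $t_*$.

\step{3}{The Poisson boundary.}
We regularize by translations, as in [A1] and [A-T1]. Suppose first that $h\in\Ha$ is uniformly Lipschitz in $x$, and set $f_n(x)=\int h(t_n,x,p)\,\pi_n(dp)$. Under the hypothesis of (\ref{mix}), $|h(t_n',x,p)-f_n(x)|\le C/n$. By the Borel--Cantelli lemma, this hypothesis holds along the path for all large $n$. The $f_n$ are bounded and equi-Lipschitz, so a subsequence converges locally uniformly to some $F$. Then $\lim h(X_s)=F(x_\ii)$, that is $h=\E_\cdot[F(x_\ii)]$, and $|F|\le\|h\|_\ii$.

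A general $h\in\Ha$ is a pointwise limit of its mollifications in $x$, which are of the preceding kind. By (F1) and translation invariance, $x_\ii$ has a density from every starting point. So we can pass to a weak-$*$ limit of the corresponding functions $F$.

Finally, if $\E_\cdot[F(x_\ii)]\equiv0$, then $F(x_\ii)=0$ almost surely from every starting point. Integrating over $x_*$ gives $F=0$ almost everywhere. This proves 2).

\step{4}{Boundary values.}
Fix $(t_*,x_*)$ and $M\ge2$, and let $E_*\to\ii$. Let $T$ be the first time at which $E(t)\le M(1+t)$. Since $(\alpha E)^{-1}$ is a positive supermartingale, $T\to\ii$ in probability. With $\theta=p/|p|$, we have before $T$
$$\A'(1-\theta\cdot\theta_*)\le\frac{\s^2}{E(E^2-1)}\le\frac{2\s^2}{M^3(1+t)^3}.$$
Hence, with probability at least $1-2\s^2M^{-3}$, we have $\theta\cdot\theta_*\ge\frac12$ up to $T$, and then $\theta_*\cdot dx/d\tau\ge\frac14$. On this event $T$ is finite, because $x$ converges, and $|x(T)-x_*|\ge\frac14(\tau(T)-\tau(t_*))$.

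Apply (\ref{disp}) at time $T$. For every $L$ we get
$$\limsup_{E_*\to\ii}\ \P(|x_\ii-x_*|\le L)\le2\s^2M^{-3}.$$
Since $M$ is arbitrary, 3) follows. $\;\diamond$

\subsection{Proof of Theorem 3}

\step{1}{The wave.}
Set $Q=\mathrm{diag}(A,-A)$. By Lemma 3 of the appendix, there is a compactly supported profile, or {\it cell}, across which both equations $f''=\pm Af$ transform $(f,f')$ into $(2f,f'/2)$. There is another cell for the inverse transformation.

For $n\ge n_0$, with $n_0$ large, set $u_n=2^{4^n}$ and $\e_n=1/(n\log^2n)$, and choose an integer $m_n$ with $4^{m_n}\asymp u_n^2\e_n$. The $n$-th {\it slab} $[u_n,u_n^+]$ consists of $m_n$ cells of the first kind followed by $m_n$ cells of the second. Its length is $O(\log u_n)$. Outside the slabs $A=0$. Let $\bar u$ be $u$ minus the total length of the earlier slabs, and let $\bar u_n\sim u_n$ be its value at $u_n$.

Let $J$ and $\tilde J$ be the diagonal matrix solutions of $J''=QJ$ which equal $I$ and $uI$ before the first slab. Each slab has the identity as transfer matrix, so $J=I$ and $\tilde J=\bar uI$ outside the slabs. In the $n$-th slab set $\hat J=\tilde J-\bar u_nJ$. At the ends of the cells, $(J,J')=(2^kI,0)$ and $(\hat J,\hat J')=(0,2^{-k}I)$, where $k$ goes from $0$ to $m_n$ and back. So in the slab
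\begin{equation}\label{slab}
|\hat J|\le C,\qquad|J\hat J|\le C,\qquad\int_{u_n}^{u_n^+}J_{ii}^2\,du\asymp u_n^2\e_n\quad(i=1,2).
\end{equation}

\step{2}{The diffusion.}
Set $P=\dot u$ and $y=dx/du$. The metric of a fibre is $dP^2/P^2+P^2|dy|^2$. The null directions other than $\partial_v$ correspond to $P=\ii$, $y\in\R^2$. We have $P=P_*e^{\s w_s+\s^2s}$, so $u$ does not explode and tends to infinity. In the time $u$, $P=\frac{\s^2}4|\beta(u)|^2$ by (F3), and
$$dx=y\,du,\qquad dy=Qx\,du+dN,\qquad dv=\tfrac12\big(|y|^2+x\cdot Qx+P^{-2}\big)\,du .$$
Here $dN=\s P^{-3/2}dB$, and $B$ is a planar Brownian motion independent of $P$. The equations for $(x,y)$ are linear, so the lifetime is infinite. Since $\log P\sim\log u$, there is a random $c>0$ such that
\begin{equation}\label{Plow}
P(u)\ge c\,(1+u-u_*)^{0.9}\qquad(u\ge u_*),
\end{equation}
where $*$ denotes initial values.

The following quantities are constant on the light rays not parallel to $\partial_v$:
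$$p=Jy-J'x,\qquad q=\tilde J'x-\tilde Jy,\qquad r=v-\tfrac12\,x\cdot y-\tfrac12\,p\cdot q .$$
Outside the slabs, $r$ is the retarded time of the ray. We have $x=Jq+\tilde Jp$, and It\^o's formula gives
$$dp=J\,dN,\qquad dq=-\tilde J\,dN,\qquad dr=-q\cdot dp+\tfrac12\big(P^{-2}+\s^2\,\mathrm{tr}(J\tilde J)\,P^{-3}\big)du .$$
In each slab which begins after $u_*$, set $\hat q=q+\bar u_n(p-p(u_n))$, so that $d\hat q=-\hat J\,dN$. Elsewhere set $\hat q=q$ and $\hat J=\tilde J$. Summing over these slabs, we obtain
\begin{equation}\label{dec}
r(u_n^+)=\sum_{k\le n}D_k+R(u_n^+),\qquad D_k=\tfrac12\,\bar u_k\,|p(u_k^+)-p(u_k)|^2,
\end{equation}
where
$$R(u)=r_*-\int_{u_*}^u\hat q\cdot dp+\tfrac12\int_{u_*}^u\big(P^{-2}+\s^2\,\mathrm{tr}(J\hat J)\,P^{-3}\big)\,du' .$$

\step{3}{The remainder $R$ converges.}
Condition on $P$. The last integral converges by (\ref{Plow}), since $J\hat J=O(u)$. By (\ref{slab}) and (\ref{Plow}), the $k$-th slab contributes at most $Cu_k^{1.3}$ to the variance of $q$. Hence
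$$\E\big[\,|\hat q(u)|^2\,\big|\,P\big]\le C\,(u_{n-1}^{1.3}+u^{0.3})\qquad(u_{n-1}^+<u\le u_n^+).$$
Recall that $u_{n-1}=u_n^{1/4}$. The conditional mean of the quadratic variation of $\int\hat q\cdot dp$ is thus at most
$$C+C\int_1^\ii u^{1.3-2.7}\,du+C\sum_nu_n^{0.325+2-2.7}<\ii .$$
So $R$ converges almost surely. For a given starting position, all these constants depend only on $c$ and on a bound for $|y_*|$.

\step{4}{The renormalized delay.}
Given $P$, the increments of $p$ are independent and Gaussian. So
\begin{equation}\label{Dn}
D_n=\tfrac12\s^2\bar u_n\sum_{i=1}^2Z_{n,i}^2\int_{u_n}^{u_n^+}J_{ii}^2\,P^{-3}\,du ,
\end{equation}
where the $Z_{n,i}$ are independent standard Gaussian variables, independent of $\beta$.

The vectors $\Gamma_n=(\beta(u_n)-\beta(u_{n-1}))/\sqrt{u_n-u_{n-1}}$ are independent standard Gaussian vectors of $\R^6$. Almost surely, for large $n$, we have $|\Gamma_n|\ge1/n$, and $|\beta(u)-\sqrt{u_n-u_{n-1}}\,\Gamma_n|\le u_n^{1/4}$ throughout the $n$-th slab. Therefore
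$$D_n=D_n^0\,\big(1+O(nu_n^{-1/4})\big),\qquad D_n^0=|\Gamma_n|^{-6}\big(\kappa_{n,1}Z_{n,1}^2+\kappa_{n,2}Z_{n,2}^2\big).$$
The constants $\kappa_{n,i}$ do not depend on the starting point, and $\kappa_{n,i}\asymp\e_n$ by (\ref{slab}).

The $D_n^0$ are independent, and $\P(D_n^0>z)\asymp\min(1,\e_n/z)$. Since $\sum\e_n<\ii$, we have $D_n^0\le1$ eventually, and the variances of $D_n^0\wedge1$ are summable. On the other hand,
$$c_n:=\E[D_n^0\wedge1]\asymp\e_n\log(1/\e_n)\asymp\frac1{n\log n},\qquad\hbox{so}\quad\sum c_n=\ii .$$
Thus $\sum(D_n-c_n)$ converges almost surely. By (\ref{dec}),
$$r_\ii=\lim_n\Big(r(u_n^+)-\sum_{n_0<k\le n}c_k\Big)$$
exists in $\R$. It is shift-invariant, so $h=\P_\cdot(r_\ii>0)$ belongs to $\Ha$. A translation of $v$ translates $r_\ii$ by the same amount. Hence $h\ne0$.

\step{5}{Boundary values.}
Fix the starting position, and let $P_*\to\ii$ with $y_*$ bounded. By the comparison theorem for squared Bessel processes, we may assume $P\ge P^1$, where $P^1$ starts from $1$. So (\ref{Plow}) holds with a constant $c$ which does not depend on $P_*$. By step 3, $R(\ii)$ stays bounded in probability.

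To study the law of $\sum(D_k-c_k)$, use the same $Z_{k,i}$ in (\ref{Dn}) for $P$ and for $P^1$. Then $D_k\le D_k^1$, and $D_k\to0$ in probability for each fixed $k$. For every $n$,
$$\sum_k(D_k-c_k)\le\sum_{k\le n}D_k-\sum_{k\le n}c_k+\sum_{k>n}(D_k^1-c_k).$$
Let $P_*\to\ii$, and then $n\to\ii$. We find that $r_\ii\to-\ii$ in probability, so $h\to0$. $\;\diamond$

\subsection{Proof of Theorem 4}

The map $(\tau,x)$ identifies $\M$ with $\R\times\Sigma$, and $g_0$ is conformal to a metric $d\tau^2-k_\tau$. We look for $g=\alpha(\tau)^2(d\tau^2-k_\tau)$, and we index the diffusion $X_\tau=(x_\tau,p_\tau)$ by $\tau$.

Causal curves issued from a compact set stay, while $\tau$ is bounded, in a compact set which does not depend on $\alpha$. Over such a set $\A E\le CE$, where $C$ may depend on $\alpha$. So $X_\tau$ is defined for all later values of $\tau$. We embed $\Sigma$ as a closed submanifold of a Euclidean space, and use the Euclidean distance.

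\begin{lem} Let an integer $n$, a law for $X_n$, and numbers $A,\e>0$ be given. There is a smooth nondecreasing $\alpha$ on $[n,n+1]$, equal to $A$ near $n$, constant near $n+1$, and at least $1/\e$ on $[n+\frac12,n+1]$, such that:

(a) $\P\big(\sup_{n\le\tau\le n+1}|x_\tau-x_n|>\e\big)\le\e$;

(b) for every Borel $F$ with $|F|\le1$ there is a Borel $f$ with $|f|\le1$ such that $\E\,\big|\E[F(X_{n+1})|X_n]-f(x_n)\big|\le\e$;

(c) with probability at least $1-\e$, the proper time elapsed exceeds $1$.
\end{lem}

\noindent\underline{Proof}\quad Discarding an event of probability $\e/4$, we may assume that $x_n$ lies in a compact set. The constants $C$ below depend on this set, but not on $\alpha$.

\step{1}{Repeated braking.}
Let $1/\ell$ be a large integer, and set $\tau_j=n+j\ell$. We let $\alpha$ rise smoothly from $A_{j-1}$ to $A_j$ on a short interval $[\tau_j,\tau_j']$, and stay equal to $A_j$ on $[\tau_j',\tau_{j+1}]$. Here $A_{-1}=A$. We choose $A_j$ and $\tau_j'$ successively, so that
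\begin{equation}\label{brake}
A_j\ge\ell^{-3},\qquad\tau_j'-\tau_j\le\ell/A_j,\qquad\P(|p_{\tau_j'}|>\ell)\le\ell .
\end{equation}
To see that this is possible, set $V=1+\alpha^2|p|^2$. The derivative of $\alpha$ cancels in $\A V$, so $\A V\le C(A_j)V$ as long as $\alpha\le A_j$. If $\tau_j'-\tau_j\le1/C(A_j)$, then
$$\P(|p_{\tau_j'}|>\ell)\le\E\big[1\wedge3V_{\tau_j}(A_j\ell)^{-2}\big].$$
The law of $V_{\tau_j}$ does not depend on $A_j$, so it suffices to take $A_j$ large.

\step{2}{Proof of (a).}
Let $f$ be a coordinate of the embedding. Write $|p|=\sinh\rho$, and set
$$\Phi=\varphi(\rho)\,\frac{df(p^\sharp)}{|p|},\qquad\varphi(\rho)=\coth\rho-\frac\rho{\sinh^2\rho}.$$
Since $(\varphi'\sinh^2\rho)'=2\varphi$, the smooth function $\Phi$ satisfies $\Delta_v\Phi=0$. Moreover
$$|\Phi|\le C(1\wedge|p|),\qquad|\partial_\tau\Phi|+|\partial_x\Phi|+E|\partial_p\Phi|\le C,\qquad\Big|\frac d{d\tau}f(x_\tau)-\Phi\Big|\le\frac CE .$$
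On $[\tau_j',\tau_{j+1}]$ we therefore have $|\A\Phi|\le C$. With (\ref{brake}), this gives $\E\,|\E[\Phi_\tau|\FF_{\tau_j}]|\le C\ell$ there.

On the same interval, $\A E^{-1}\le C-\frac12\s^2A_jE^{-2}$ by (\ref{lap}). Hence $\E\int E^{-2}d\tau\le C\ell^3$, and $\E\int E^{-1}d\tau\le C\ell^2$ by the Cauchy--Schwarz inequality. Altogether,
$$\E\,\big|\E[f(x_{\tau_{j+1}})-f(x_{\tau_j})\,|\,\FF_{\tau_j}]\big|\le C\ell^2 .$$
The oscillation of $f(x_\tau)$ on $[\tau_j,\tau_{j+1}]$ is at most $C\ell$. Doob's inequality gives $\E\sup|x_\tau-x_n|\le C\sqrt\ell$. So (a) holds for small $\ell$.

\step{3}{Proof of (b).}
The function $u(\tau,x,p)=\E[F(X_{n+1})\,|\,X_\tau=(x,p)]$ is smooth for $\tau<n+1$, and solves $\A u=0$. In a chart around $x_n$, taken from a fixed finite family, use the variables
$$t=A_0(\tau-\tau_0'),\qquad y=A_0(x-x_n),\qquad w=\partial_pE .$$
The equation $A_0^{-1}\A u=0$ takes the form in (F4), with $r$ and $\Lambda$ independent of $A_0$, $\ell$ and $x_n$. If $|p_{\tau_0'}|\le\ell$, the point $X_{\tau_0'}$ has $|y|+|w|\le C\ell$, by (\ref{brake}). Hence
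$$\E\,\big|u(\tau_0',X_{\tau_0'})-u(\tau_0',x_n,0)\big|\le C\ell^\kappa+2\ell .$$
Conditioning on $X_n$ gives (b), with $f=u(\tau_0',\cdot,0)$.

\step{4}{Proof of (c).}
Count the proper time $s$ from $\tau_0'$. On $[\tau_0',\tau_1]$, the process $E\exp(-C(\tau-\tau_0')-\frac32\s^2s)$ is a supermartingale, and $ds=A_0\,d\tau/E$. If $s\le1$ at $\tau_1$, then $E$ has reached $A_0\ell/2\ge\ell^{-2}/2$. Given $|p_{\tau_0'}|\le\ell$, this has probability at most $C\ell^2$. $\;\diamond$

\step{5}{Construction of the metric.}
Let $R_n$ be the numbers of Lemma 2 in the appendix. Choose $\alpha$ on $]-\ii,0]$ as required there, and constant near $0$. Let $\P$ be the law of the diffusion started at $\tau=0$ from a positive density on $T^*\Sigma$. For $\tau\ge0$, the law of $X_\tau$ has a density, by H\"ormander's theorem. It has full support by the support theorem [I-W], since every timelike geodesic crosses $\{\tau=0\}$. Let $(\phi_i)$ be a dense sequence in $C_0(T^*\Sigma)$.

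Suppose that $\alpha$ is defined up to $n$. For $i,k\le n$, choose a Lipschitz function $\psi_{i,k,n}$ on $\Sigma$, bounded by $\|\phi_i\|_\ii$, such that
$$\E\,\big|\E[\phi_i(X_k)|x_n]-\psi_{i,k,n}(x_n)\big|\le2^{-n}.$$
Let $(O_n)$ be a countable base of nonempty open sets of $\Sigma$. Choose $\e_n\le\min(\e_{n-1}/2,1/R_n)$, with $\e_{-1}=1$, so small that:

-- $\e_n\,\mathrm{Lip}(\psi_{i,k,n})\le2^{-n}$ for all $i,k\le n$;

-- the law of $x_n$ gives mass at most $2^{-n}$ to every closed ball of radius $2\e_n$;

-- the closed ball of centre $x_n$ and radius $2\e_n$ in $\Sigma$ lies in $O_n$ with probability greater than $2\e_n$.

\noindent Then extend $\alpha$ to $[n,n+1]$ by Lemma 1, with $\e=\e_n$.

By (c), the lifetime is $\P$-almost surely infinite. By (a), $x_\tau$ converges $\P$-almost surely, and $\P(|x_\ii-x_n|>2\e_n)\le2\e_n$. The last two conditions on $\e_n$ show that the law $\nu$ of $x_\ii$ has no atom and has full support.

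\step{6}{The Poisson boundary.}
Let $Z$ be a tail variable of $(X_\tau)$, with $|Z|\le1$ and $\E[Z|x_\ii]=0$. By the Markov property, $\E[Z|\FF_{n+1}]$ is a function of $X_{n+1}$. Applying (b) to it, we get functions $f_n$, bounded by $1$, such that $f_n(x_n)\to Z$ in $L^1$. Fix $i$ and $k$, and write $\psi_n=\psi_{i,k,n}$. As $n\to\ii$,
\begin{align*}
\E[\phi_i(X_k)Z]&=\E[\phi_i(X_k)f_n(x_n)]+o(1)=\E[\psi_n(x_n)f_n(x_n)]+o(1)\\
&=\E[\psi_n(x_n)Z]+o(1)=\E[\psi_n(x_\ii)Z]+o(1)=o(1).
\end{align*}
So $\E[Z|\FF_k]=\E[Z|X_k]=0$ for every $k$, and $Z=0$. Thus $x_\ii$ generates the tail $\s$-field under $\P$.

It remains to pass to all starting points. Let $N$ be a tail event with $\P(N)=0$. The function $\P_\cdot(N)$ is continuous by (F1). It vanishes for $\tau\ge0$, because $X_\tau$ has full support. It then vanishes for $\tau<0$ by the Markov property.

So the infinite lifetime and the convergence of $x_\tau$ hold from every starting point. The same is true, for $h\in\Ha$, of the identity $\lim h(\tau,X_\tau)=F(x_\ii)$ obtained under $\P$. Hence $F\mapsto\E_\cdot[F(x_\ii)]$ is well defined on $L^\ii(\Sigma,\nu)$ and maps onto $\Ha$. It is injective by martingale convergence. $\;\diamond$

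\section{Appendix: Geodesics and transfer matrices}

\subsection{Completeness of geodesics}

In Theorem 1, $\Pi=\Omega^2\dot Y$ is constant along a geodesic, and $\Omega^4\dot z^2=\langle\Pi,\Pi\rangle-g(\dot\xi,\dot\xi)\,\Omega^2$. Since $\Omega\ge1$, the velocity is bounded.

In Theorem 2, $\alpha$ increases. So $dt/ds$ is nonincreasing along future causal geodesics.

In Theorem 3, $u$ is an affine function of the parameter, $x$ solves a linear equation, and $v$ is obtained by integration.

For Theorem 4 we use a variant of a classical device (see [C]).

\begin{lem} There are numbers $R_n\ge1$, $n\in\Z$, depending only on $(k_\tau)$, with the following property. If $\alpha\ge R_n$ on $[n+\frac12,n+1]$ for every $n$, then the causal geodesics of $\alpha^2(d\tau^2-k_\tau)$ are complete.
\end{lem}

\noindent\underline{Proof}\quad A causal geodesic of mass $m\in\{0,1\}$ and momentum $\pi\in T^*\Sigma$ follows the Hamiltonian $(m^2\alpha^2+|\pi|^2)^{1/2}$. Hence $\frac d{d\tau}|\pi|^2=(\partial_\tau k_\tau^{-1})(\pi,\pi)$, whatever $\alpha$ is.

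Let $(K_j)$ be a compact exhaustion of $\Sigma$. By Gronwall's lemma there is $R_n\ge1$ such that $|\pi|\le R_n$ for $|\tau|\le|n|+1$, whenever $x\in K_{|n|}$ and $|\pi|\le|n|$ at $\tau=0$. A given geodesic satisfies this initial condition for all but finitely many $n$. For these $n$, its affine parameter satisfies $ds/d\tau=\alpha^2(m^2\alpha^2+|\pi|^2)^{-1/2}\ge1/\sqrt2$ on $[n+\frac12,n+1]$. $\;\diamond$

\subsection{Transfer matrices of vacuum waves}

The next lemma uses the alternating-gradient focusing of Courant and Snyder [C-S]. See [Z] for the related correspondence between ion traps and gravitational waves.

\begin{lem} For every $(M_+,M_-)\in SL_2(\R)^2$ there are $L>0$ and $A\in C_c^\ii(]0,L[)$ such that $M_\pm$ is the transfer matrix of $f''=\pm Af$ across $[0,L]$.
\end{lem}

\noindent\underline{Proof}\quad Let $S$ be the set of pairs obtained from nonzero profiles. By concatenation, $S$ is a semigroup.

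We first show that $A\mapsto(M_+,M_-)$ is a submersion at every $A\ne0$, so that $S$ is open. If $f_\pm,g_\pm$ are the fundamental solutions, then
$$M_\pm^{-1}\,\delta M_\pm=\pm\int_0^L\delta A\begin{pmatrix}-f_\pm g_\pm&-g_\pm^2\\ f_\pm^2&f_\pm g_\pm\end{pmatrix}du .$$
A covector which annihilates the image gives two quadratic forms $q_\pm$ such that $q_+(f_+,g_+)=q_-(f_-,g_-)$. Call this function $\phi$. As a quadratic form in solutions, it satisfies $\phi'''=\pm(4A\phi'+2A'\phi)$ for both signs. So $\phi'''=0$ and $(A\phi^2)'=0$. Since $A$ vanishes near $0$, $A\phi^2=0$. The polynomial $\phi$ thus vanishes on an open set, and $\phi=0$. The functions $f_\pm^2,f_\pm g_\pm,g_\pm^2$ are linearly independent, so $q_\pm=0$.

Now take $L=1$ and $A=\e b'$, where $b\in C_c^\ii(]0,1[)$ is nonzero and has mean zero. The perturbation series gives
$$\mathrm{tr}\,M_\pm=2\pm\int A+\iint_{u<u'}A(u)A(u')\,(u'-u)(1-u'+u)+O(\e^3)=2-\e^2\!\int b^2+O(\e^3).$$
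For small $\e$ both matrices are elliptic. Being open, $S$ then contains a pair of finite order, hence the identity. An open semigroup which contains the identity of a connected group is the whole group. $\;\diamond$

\section{References}

{\parindent=0pt\parskip=5pt
{\bf [An]} Ancona A. {\it Convexity at infinity and Brownian motion on manifolds with unbounded negative curvature.} Rev. Mat. Iberoamericana 10, 189--220, 1994.

{\bf [A1]} Angst J. {\it Poisson boundary of a relativistic diffusion in curved space-times: an example.} ESAIM Probab. Stat. 19, 502--514, 2015.

{\bf [A2]} Angst J. {\it Asymptotic behavior of a relativistic diffusion in Robertson--Walker space-times.} Ann. Inst. H. Poincar\'e Probab. Statist. 52, 2016.

{\bf [A-T1]} Angst J., Tardif C. {\it D\'evissage of a Poisson boundary under equivariance and regularity conditions.} S\'eminaire de Probabilit\'es XLVIII, Springer, 2016.

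{\bf [A-T2]} Angst J., Tardif C. {\it On the Poisson boundary of the relativistic Brownian motion.} Ann. Inst. H. Poincar\'e Probab. Statist. 56, 2792--2821, 2020.

{\bf [A-T-U]} Arnaudon M., Thalmaier A., Ulsamer S. {\it Existence of non-trivial harmonic functions on Cartan--Hadamard manifolds of unbounded curvature.} Math. Z. 263, 369--409, 2009.

{\bf [B]} Bailleul I. {\it Poisson boundary of a relativistic diffusion.} Probab. Theory Related Fields 141, 283--329, 2008.

{\bf [B-R]} Bailleul I., Raugi A. {\it Where does randomness lead in spacetime?} ESAIM Probab. Stat. 14, 16--52, 2010.

{\bf [B-S]} Bernal A.N., S\'anchez M. {\it Smoothness of time functions and the metric splitting of globally hyperbolic spacetimes.} Comm. Math. Phys. 257, 43--50, 2005.

{\bf [C]} Clarke C.J.S. {\it On the geodesic completeness of causal space-times.} Proc. Cambridge Philos. Soc. 69, 1971.

{\bf [C-W]} Connes A., Woods E.J. {\it Hyperfinite von Neumann algebras and Poisson boundaries of time dependent random walks.} Pacific J. Math. 137, 225--243, 1989.

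{\bf [C-S]} Courant E.D., Snyder H.S. {\it Theory of the alternating-gradient synchrotron.} Ann. Physics 3, 1--48, 1958.

{\bf [D]} Dudley R.M. {\it Lorentz-invariant Markov processes in relativistic phase space.} Arkiv f\"or Matematik 6, 241--268, 1965.

{\bf [F]} Franchi J. {\it Relativistic diffusion in G\"odel's universe.} Comm. Math. Phys. 290, 523--555, 2009.

{\bf [F-LJ]} Franchi J., Le Jan Y. {\it Relativistic diffusions and Schwarzschild geometry.} Comm. Pure Appl. Math. 60, 187--251, 2007. arXiv:math/0410485.

{\bf [G-I-M-V]} Golse F., Imbert C., Mouhot C., Vasseur A.F. {\it Harnack inequality for kinetic Fokker--Planck equations with rough coefficients and application to the Landau equation.} Ann. Sc. Norm. Super. Pisa Cl. Sci. 19, 253--295, 2019. Theorem 3 of arXiv:1607.08068.

{\bf [I-W]} Ikeda N., Watanabe S. {\it Stochastic differential equations and diffusion processes.} North-Holland Kodansha, 1981.

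{\bf [M-T]} Meyn S.P., Tweedie R.L. {\it Stability of Markovian processes III: Foster--Lyapunov criteria for continuous-time processes.} Adv. Appl. Probab. 25, 518--548, 1993.

{\bf [R-Y]} Revuz D., Yor M. {\it Continuous martingales and Brownian motion.} Third edition, Springer, 1999.

{\bf [Z]} Zhang P.-M., Cariglia M., Duval C., Elbistan M., Gibbons G.W., Horvathy P.A. {\it Ion traps and the memory effect for periodic gravitational waves.} Phys. Rev. D 98, 044037, 2018.

\bigskip
\underline{A.M.S. Classification}: Primary 58J65, secondary 60J50, 60J45, 53C50, 83C35, 83F05.

\underline{Key Words}: Relativistic diffusion, Poisson boundary, Light rays, Conformal class, Solenoid, Plane wave.
}
\end{document}
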